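\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{MP}{Maximum principle}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\uR}{\tilde{u}^R}
\newcommand{\ub}{\overline{u}}
\newcommand{\Nop}{\mathcal{N}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title[Periodic perturbations by comparison]{A comparison proof of the stability of planar rarefaction waves under periodic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

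\begin{document}

\begin{abstract}
Huang and Yuan proved that a planar rarefaction wave of a scalar viscous conservation law is stable under multi-dimensional periodic perturbations of any size, with the $L^\infty$ rate $t^{-1/2}$. A short proof of their theorem is given here. The solution is trapped, by the maximum principle, between two translates of the wave, one raised and one lowered by a small constant. The argument also improves the rate to $t^{-1}\log t$, which is optimal up to the logarithm.
\end{abstract}

\maketitle

\textbf{\small AMS Subject Classification}: {\small 35B40, 35B51, 35L65}

{\small Keywords: Planar rarefaction wave, periodic perturbation, comparison principle}

\section{Introduction}

This paper deals with the large time behavior of solutions to
\begin{equation}\label{eq}
\p_t u+\sum_{i=1}^n \p_i\left(f_i(u)\right)=\Delta u,\qquad x\in\R^n,\ t>0.
\end{equation}
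Here $u$ is scalar, $\p_i=\p_{x_i}$, and the flux $f=(f_1,\dots,f_n)$ is smooth. Only its first component is required to be convex: $f_1''\geq a_0$ for a constant $a_0>0$.

The stability of rarefaction waves for \eqref{eq} goes back to Il'in and Ole\u{\i}nik \cite{IO1960} when $n=1$. Planar waves under localized perturbations in several dimensions were studied by energy methods in \cite{Xin1990,NN2000,KNN2004}. For periodic perturbations, Xin, Yuan and Yuan \cite[Theorem 1.4]{XYY} obtained one-dimensional stability, without a rate, from the maximum principle. Huang and Yuan \cite{HY} then proved stability in several dimensions with the rate $t^{-1/2}$. Their proof combines an oscillating ansatz, a Gagliardo--Nirenberg type inequality on $\R\times\Torus^{n-1}$, and time-weighted $L^p$ estimates for the perturbation and its gradient. Hou and Xu \cite{HX} extended that approach to composite waves.

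To state the result, fix $\ub_l<\ub_r$. The viscous rarefaction wave $\uR(x_1,t)$ is the bounded solution of
\begin{equation}\label{wave}
\p_t\uR+\p_1\left(f_1(\uR)\right)=\p_1^2\uR,\qquad
\uR(x_1,0)=\frac{\ub_l+\ub_r}{2}+\frac{\ub_r-\ub_l}{2}\tanh x_1 .
\end{equation}
With $\Torus^n=\R^n/\mathbb{Z}^n$, the initial value for \eqref{eq} is
\begin{equation}\label{ic}
u(x,0)=\uR(x_1,0)+w_0(x),\qquad \int_{\Torus^n}w_0\,dx=0,
\end{equation}
where $w_0$ has period $1$ in each variable.

\begin{Thm}\label{Thm}
Let $w_0\in H^{[\frac n2]+2}(\Torus^n)$, or more generally $w_0\in C^1(\Torus^n)$, have zero average. Then the problem \eqref{eq}, \eqref{ic} has a unique bounded global classical solution $u$. It is smooth for $t>0$, and
\begin{equation}\label{rate}
\norm{u(\cdot,t)-\uR(\cdot,t)}_{L^\infty(\R^n)}\leq C\,\frac{\log(2+t)}{1+t}\leq C(1+t)^{-\frac12},\qquad t>0,
\end{equation}
with $C$ independent of $t$.
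\end{Thm}

\begin{Rem}
Since $H^{[\frac n2]+2}(\Torus^n)\subset C^1(\Torus^n)$, this contains the main theorem of Huang and Yuan \cite[Theorem 1.1]{HY}. As there, neither $w_0$ nor $\ub_r-\ub_l$ has to be small. The proof uses the exponential tails of $\uR(x_1,0)$. The variant with an additional $L^1\cap H^1$ perturbation, mentioned in \cite[Remark 1.2]{HY}, is not considered here.
\end{Rem}

\begin{Rem}
The rate in \eqref{rate} cannot be replaced by $o(t^{-1})$. Take $f_1(u)=u^2/2$, $\ub_r=-\ub_l=2$, and $w_0=-2\p_1\log(2+\sin 2\pi x_1)$. Then $u$ depends only on $(x_1,t)$, and $\uR(0,t)=0$ by symmetry. With $\varphi(y)=(2+\sin2\pi y)/\cosh y$, the Hopf--Cole formula \cite{Hopf1950} gives
\[
t\,u(0,t)=-\frac{\int_\R y\,e^{-y^2/4t}\varphi(y)\,dy}{\int_\R e^{-y^2/4t}\varphi(y)\,dy}
\ \longrightarrow\ -\frac{\int_\R y\,\varphi\,dy}{\int_\R\varphi\,dy}
=-\frac{\pi\sinh(\pi^2)}{4\cosh^2(\pi^2)}\neq0
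\]
as $t\to+\infty$.
\end{Rem}

The idea of the proof is as follows. Both $f_1'$ and $\uR(\cdot,t)$ are increasing, so a translate of $\uR$ plus a positive constant is a supersolution of \eqref{eq}, and a translate minus a positive constant is a subsolution. At a time $T$, up to an error $O(e^{-\alpha T})$, the solution lies between $\ub_l$ and $\ub_r$ and equals these states outside a slab $\abs{x_1}\leq CT$. Whatever it does inside the slab, it therefore fits between two such barriers, with shifts $O(T)$ and constants $O(e^{-\alpha T})$. It stays between them afterwards. At a later time $t$ the slope of $\uR$ is $O(1/t)$, so the gap between the barriers is $O(e^{-\alpha T}+T/t)$. Taking $T$ of order $\log t$ gives \eqref{rate}.

Trapping a solution between shifted profiles with small vertical corrections is a classical device, used by Fife and McLeod \cite{FM1977} for reaction--diffusion fronts. The maximum principle was applied to rarefaction waves in \cite{IO1960,XYY}, and the use of two periodic solutions to describe the far fields is taken from \cite{XYY,HY}. The point added here is that the comparison can be started at an intermediate time, with a crude shift proportional to that time. No ansatz and no integral estimate of $u-\uR$ are then needed.

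Section \ref{Sec-pre} proves the standard facts that are used and introduces the barriers. Section \ref{Sec-proof} contains the trapping estimate and the proof of Theorem \ref{Thm}.

\section{Preliminaries and barriers}\label{Sec-pre}

A function on $\R^n\times[t_0,t_1]$ is called \emph{classical} if it is continuous there, and is $C^2$ in $x$ and $C^1$ in $t$ for $t>t_0$. We use the following form of the maximum principle \cite[Chapter 2, Section 4]{Friedman}, always on finite time intervals.

\begin{MP}
Let $\Lop=\p_t+b\cdot\nabla+c-\Delta$, where $b$ and $c$ are bounded and continuous. If $z$ is classical and bounded above, $\Lop z\leq0$ for $t>t_0$, and $z(\cdot,t_0)\leq0$, then $z\leq0$.
\end{MP}

Write \eqref{eq} as $\Nop[u]=0$, where $\Nop[v]:=\p_tv+f'(v)\cdot\nabla v-\Delta v$. For two classical functions $v$ and $V$,
\begin{equation}\label{diff}
\begin{gathered}
\Nop[v]-\Nop[V]=\Lop(v-V),\\
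\text{with}\quad b=f'(v),\qquad c=\nabla V\cdot\int_0^1f''\left(V+\theta(v-V)\right)d\theta .
\end{gathered}
\end{equation}
This gives the \emph{comparison principle}: if $v$, $V$ and $\nabla V$ are bounded, $\Nop[v]\leq\Nop[V]$, and $v\leq V$ at time $t_0$, then $v\leq V$ for $t\geq t_0$.

\begin{Lem}\label{Lem-exist}
Let $v_0\in C^1(\R^n)$ be bounded with bounded gradient. Then \eqref{eq} has a unique bounded global classical solution $v$ with $v(\cdot,0)=v_0$. It is smooth for $t>0$, and $\nabla v$ is bounded and continuous on $\R^n\times[0,+\infty)$.
\end{Lem}

\begin{proof}
The heat semigroup satisfies $\norm{\nabla e^{t\Delta}g}_\infty\leq(\pi t)^{-1/2}\norm{g}_\infty$. Hence the map
\[
v\mapsto e^{t\Delta}v_0-\int_0^te^{(t-s)\Delta}\left(f'(v)\cdot\nabla v\right)(s)\,ds
\]
is a contraction on a ball in the space of functions with $v,\nabla v$ bounded and continuous on $\R^n\times[0,\tau]$, where $\tau>0$ depends only on $f$ and a bound for $\norm{v_0}_{W^{1,\infty}}$. The fixed point is smooth for $t>0$ by interior parabolic regularity.

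On any interval $[0,\tau]$ of existence, the maximum principle gives $\abs{v}\leq\norm{v_0}_\infty$. Thus $\abs{f'(v)}\leq M$ for some $M>0$ independent of $\tau$. Let $G$ be the supremum of $\abs{\nabla v}$ on $\R^n\times[0,\tau]$. For $\mu>0$, Duhamel's formula for $(\p_t-\Delta+\mu)v=\mu v-f'(v)\cdot\nabla v$ yields
\[
G\leq\norm{\nabla v_0}_\infty+\left(\mu\norm{v_0}_\infty+MG\right)\int_0^{+\infty}\frac{e^{-\mu s}}{\sqrt{\pi s}}\,ds .
\]
The integral equals $\mu^{-1/2}$, so the choice $\mu=4M^2$ gives $G\leq2\norm{\nabla v_0}_\infty+4M\norm{v_0}_\infty$. The solution therefore extends to all times with these bounds. For uniqueness, take $V$ in \eqref{diff} to be this solution and apply the maximum principle to $\pm(v-V)$.
\end{proof}

In particular, $u$ and $\uR$ exist globally, and $\uR$ solves \eqref{eq} when viewed as a function on $\R^n$. The next lemma is Ole\u{\i}nik's inequality \cite{Oleinik1957}.

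\begin{Lem}\label{Lem-slope}
For $t>0$, one has $0\leq\p_1\uR\leq\dfrac{1}{a_0t}$.
\end{Lem}

\begin{proof}
The function $q=\p_1\uR$ is bounded, is positive at $t=0$, and solves
\[
\p_tq+f_1'(\uR)\p_1q+f_1''(\uR)q^2=\p_1^2q .
\]
The maximum principle with $c=f_1''(\uR)q$ gives $q\geq0$. Next, $z=a_0tq-1$ equals $-1$ at $t=0$ and satisfies
\[
\p_tz+f_1'(\uR)\p_1z-\p_1^2z=a_0q-a_0tf_1''(\uR)q^2\leq-a_0qz .
\]
The maximum principle with $c=a_0q$ gives $z\leq0$.
\end{proof}

Let $u_l$ and $u_r$ be the solutions of \eqref{eq} with the data $\ub_l+w_0$ and $\ub_r+w_0$. They are periodic in $x$ by uniqueness. Their exponential decay is well known; see \cite{XYY,HY}.

\begin{Lem}\label{Lem-per}
There are constants $A,\alpha>0$ such that
\[
\abs{u_l(x,t)-\ub_l}\leq Ae^{-\alpha t},\qquad\abs{u_r(x,t)-\ub_r}\leq Ae^{-\alpha t},\qquad x\in\R^n,\ t\geq0 .
\]
\end{Lem}

\begin{proof}
Let $w=u_l-\ub_l$; the other case is identical. Integrating \eqref{eq} over $\Torus^n$ shows that $w$ keeps zero average. Moreover, $w\,f'(u_l)\cdot\nabla w$ is the divergence of the periodic field $\int_0^wsf'(\ub_l+s)\,ds$. By the Poincar\'e inequality,
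\[
\frac{d}{dt}\int_{\Torus^n}w^2dx=-2\int_{\Torus^n}\abs{\nabla w}^2dx\leq-8\pi^2\int_{\Torus^n}w^2dx .
\]
By Lemma \ref{Lem-exist}, there is $K>0$ with $\abs{w},\abs{\nabla w}\leq K$ for all times. Put $m=\max\abs{w(\cdot,t)}$. Then $\abs{w}\geq m/2$ on a ball of radius $m/(2K)\leq1/2$, so
\[
m^{n+2}\leq C\int_{\Torus^n}w^2dx\leq Ce^{-8\pi^2t}.
\]
The claim follows with $\alpha=8\pi^2/(n+2)$.
\end{proof}

Set $\delta=\ub_r-\ub_l$. A one-dimensional form of the next estimate, with an unspecified dependence on $t$, is \cite[Lemma 2.3]{XYY}.

\begin{Lem}\label{Lem-far}
There is a constant $\lambda>0$ such that, for $x\in\R^n$ and $t\geq0$,
\begin{align}
0&\leq u-u_l\leq\delta e^{\lambda t+x_1},&0&\leq u_r-u\leq\delta e^{\lambda t-x_1},\label{far-u}\\
0&\leq\uR-\ub_l\leq\delta e^{\lambda t+x_1},&0&\leq\ub_r-\uR\leq\delta e^{\lambda t-x_1}.\label{far-R}
\end{align}
\end{Lem}

\begin{proof}
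Let $z_+=u-u_l$ and $z_-=u_r-u$. Initially, $z_\pm=\delta e^{\pm x_1}/(e^{x_1}+e^{-x_1})$ lies between $0$ and $\delta e^{\pm x_1}$. By \eqref{diff} and Lemma \ref{Lem-exist}, each of $z_\pm$ solves an equation $\Lop z_\pm=0$ whose coefficients are bounded on all of $\R^n\times[0,+\infty)$. For $\lambda$ large,
\[
\Lop e^{\lambda t\pm x_1}=(\lambda\pm b_1+c-1)e^{\lambda t\pm x_1}\geq0 .
\]
The maximum principle, applied to $-z_\pm$ and to $z_\pm-\delta e^{\lambda t\pm x_1}$, gives \eqref{far-u}. The case $w_0=0$ gives \eqref{far-R}, after increasing $\lambda$ if necessary.
\end{proof}

For constants $X,\e\geq0$, define the barriers
\begin{equation}\label{barrier}
V^\pm(x,t):=\uR(x_1\pm2X,t)\pm2\e .
\end{equation}
They do not depend on $x_2,\dots,x_n$. Thus \eqref{wave} gives
\[
\Nop[V^\pm]=\left(f_1'(\uR\pm2\e)-f_1'(\uR)\right)\p_1\uR,
\]
with the right-hand side evaluated at $(x_1\pm2X,t)$. Since $f_1'$ is increasing and $\p_1\uR\geq0$,
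\begin{equation}\label{sign}
\Nop[V^-]\leq0\leq\Nop[V^+].
\end{equation}

\section{Trapping estimate and proof}\label{Sec-proof}

\begin{Thm}[Trapping estimate]\label{Thm-trap}
Let $T\geq0$, and define $V^\pm$ by \eqref{barrier} with
\[
X=(\lambda+\alpha)T,\qquad\e=(A+\delta)e^{-\alpha T}.
\]
Then $V^-\leq u\leq V^+$ on $\R^n\times[T,+\infty)$.
\end{Thm}

\begin{proof}
By \eqref{sign} and the comparison principle, it is enough to prove the inequalities at $t=T$. Since $e^{\lambda T-X}=e^{-\alpha T}$, Lemmas \ref{Lem-per} and \ref{Lem-far} show that both $v=u(\cdot,T)$ and $v=\uR(\cdot,T)$ satisfy
\begin{equation}\label{shape}
\begin{cases}
\ub_l-\e\leq v(x)\leq\ub_r+\e&\text{for all }x,\\
v(x)\leq\ub_l+\e&\text{if }x_1\leq-X,\\
v(x)\geq\ub_r-\e&\text{if }x_1\geq X.
\end{cases}
\end{equation}
Let $e_1=(1,0,\dots,0)$. Any two functions $v$ and $\hat v$ with the properties \eqref{shape} obey
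\begin{equation}\label{order}
v(x)\leq\hat v(x+2Xe_1)+2\e,\qquad x\in\R^n .
\end{equation}
Indeed, if $x_1\leq-X$, then $v(x)\leq\ub_l+\e$, while $\hat v\geq\ub_l-\e$ everywhere. If $x_1>-X$, then $x_1+2X>X$, so $\hat v(x+2Xe_1)\geq\ub_r-\e$, while $v\leq\ub_r+\e$ everywhere.

At time $T$, taking $(v,\hat v)=(u,\uR)$ in \eqref{order} gives $u\leq V^+$. Taking $(v,\hat v)=(\uR,u)$ and replacing $x$ by $x-2Xe_1$ gives $V^-\leq u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm}]
Existence, uniqueness and smoothness follow from Lemma \ref{Lem-exist}. Let $t>0$ and $0\leq T\leq t$. By Theorem \ref{Thm-trap} and Lemma \ref{Lem-slope},
\[
\abs{u(x,t)-\uR(x_1,t)}\leq2\e+\frac{2X}{a_0t}=2(A+\delta)e^{-\alpha T}+\frac{2(\lambda+\alpha)}{a_0}\,\frac Tt .
\]
Choose $T=\alpha^{-1}\log(1+\alpha t)$, which is at most $t$. Then
\[
\norm{u(\cdot,t)-\uR(\cdot,t)}_{L^\infty(\R^n)}\leq\frac{2(A+\delta)}{1+\alpha t}+\frac{2(\lambda+\alpha)}{a_0}\,\frac{\log(1+\alpha t)}{\alpha t}\leq C\,\frac{\log(2+t)}{1+t}.
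\]
As $\log(2+t)\leq(1+t)^{1/2}$, this proves \eqref{rate}.
\end{proof}

\end{document}
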